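# Optimal Likelihood for a Gravitational-Wave Detector Network with Unknown Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood proposed for the correlated interferometers of the Einstein Telescope takes the noise spectral matrix as known. We remove this assumption. For $p$ channels and blocks of $M$ Fourier samples that share an arbitrary unknown spectral matrix, we study the determinant of the residual cross-power matrix raised to the power $-(M-p)$. We prove an exact identity that yields false-alarm and coverage guarantees for every spectral matrix, waveform model and signal-to-noise ratio. When the signal is spread over many blocks, the posterior is calibrated, and it is distributed as the known-noise posterior with the squared signal-to-noise ratio multiplied by $1-p/M$. No method can guarantee a larger factor, and the customary Student-$t$ exponent $-M$ is overconfident. For continuous spectra the loss can be made to vanish. As a consequence, the gain from positive correlations in a triangular detector, and the loss from negative ones, survive noise estimation.

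## I. Introduction

Third-generation gravitational-wave (GW) detectors will measure compact binaries so precisely that the treatment of the noise becomes part of the error budget. In the triangular design of the Einstein Telescope (ET) [1], test masses of different interferometers lie a few hundred metres apart. Seismic, Newtonian and magnetic disturbances are therefore expected to correlate their outputs [2, 3].

Cireddu *et al.* [4] included these correlations in the likelihood for parameter estimation (PE). For a GW150914-like event and a real correlation coefficient common to all detector pairs, they found that omitting the correlations misstates the width of the chirp mass posterior. Later studies treated a population of sources [5] and physical models of the coherence [3]. These analyses take the spectral matrix as given. Reference [4] left open whether positive correlations still improve PE, and negative ones still degrade it, once the power spectral densities (PSDs) and cross spectra have to be estimated.

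Several estimators of the spectral matrix are now available [6, 7]. Uncertainty in a single PSD is commonly handled with a flexible model [8], or by an analytical marginalization that gives a Student-$t$ likelihood [9, 10]. To our knowledge, these methods come with no guarantee on source inference that holds for all spectral matrices, and the unavoidable cost of not knowing the matrix has not been determined.

Here we give a likelihood with such a guarantee, compute its cost, and prove that the cost is the smallest possible in the worst case. The results allow unequal PSDs, complex cross spectra and nonlinear waveform models. The work is analytical, and all quoted numbers are evaluations of closed-form expressions.

## II. Likelihood Formulation

Determinant likelihoods go back to Box and Draper [11]. For a scalar mean shared by many samples of unknown variance, Bartlett, and Neyman and Scott, showed the benefit of lowering the exponent [12]. This is an early instance of an adjusted profile likelihood [13]. In cosmology, the exponent has been tuned to match frequentist errors for one estimated covariance matrix [14]. The functional form below is thus classical. Our contribution is Results 1–4.

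### A. Likelihood for known noise

As in Ref. [4], we take the noise to be stationary and Gaussian, with independent Fourier coefficients. We group the coefficients of the $p$ channels into blocks $b$. Each block is a complex $p\times M$ matrix with $M>p$,

$$
d_b=s_b(\theta_0)+N_b , \tag{1}
$$

where $\theta_0$ denotes the true source parameters. The columns of $N_b$ are independent circular Gaussian vectors with covariance $\Sigma_b=S_b/(2\Delta f)$. Here $\Delta f$ is the frequency resolution, and the one-sided spectral matrix $S_b$ is any positive definite Hermitian matrix. Different blocks are independent, and their spectral matrices need not be related.

Two groupings are natural:

* **Off-source blocks** contain one frequency bin of the analysed segment and the same bin of $K$ signal-free segments, so that $M=K+1$.
* **On-source blocks** contain $M$ adjacent bins of the analysed segment, over which the spectrum is taken as constant. Result 4 relaxes this condition.

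If the $S_b$ are known, the likelihood is that of Ref. [4],

$$
\mathcal L_S(\theta)\propto e^{-\frac12(d-s(\theta)|d-s(\theta))},\qquad
(x|y)=2\,\mathrm{Re}\sum_b\mathrm{tr}\big(x_b^\dagger\Sigma_b^{-1}y_b\big). \tag{2}
$$

The network signal-to-noise ratio (SNR) is $\rho=(s|s)^{1/2}$, and the Fisher matrix is $\Gamma_{ij}=(\partial_is|\partial_js)$.

### B. Likelihood for unknown noise

Let $R_b(\theta)=d_b-s_b(\theta)$ be the residual. We replace Eq. (2) with

$$
\boxed{\;\mathcal L(\theta)=\prod_b\det\big[R_b(\theta)R_b(\theta)^\dagger\big]^{-(M-p)}\;} \tag{3}
$$

and write

$$
\nu=M-p,\qquad \kappa=1-\frac pM . \tag{4}
$$

Equation (3) contains no noise parameters. For off-source blocks, with $\hat S_k$ the averaged periodogram matrix and $r_k$ the residual in bin $k$, it reads

$$
\mathcal L(\theta)\propto\prod_k\Big[1+\frac{2\Delta f}{K}\,r_k^\dagger\hat S_k^{-1}r_k\Big]^{-(K+1-p)}. \tag{5}
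$$

This costs one logarithm per bin more than a direct evaluation of Eq. (2).

Marginalizing the Gaussian likelihood with the Jeffreys prior $(\det\Sigma_b)^{-p}$ gives instead the exponent $-M$. For $p=1$ that is the Student-$t$ likelihood in Eq. (28) of Ref. [10]. The exponent in Eq. (3) corresponds formally to a flat prior on $\Sigma_b$, an option listed for one channel in Ref. [9]. The guarantees below hold for fixed spectral matrices and do not rely on this interpretation.

### C. Normalization of the likelihood ratio

A correctly specified likelihood ratio has expectation at most one under the true parameters. Equation (3) has this property for all spectral matrices at once (see Appendix A for a proof).

**Result 1.** *Let $\Delta_b=s_b(\theta)-s_b(\theta_0)$, and let $\Pi$ be a uniformly random orthogonal projector of rank $\nu$ in $\mathbb C^M$, independent of the noise. For all $\theta$, $\theta_0$ and $S_b$,*

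$$
\mathbb E\left[\frac{\mathcal L(\theta)}{\mathcal L(\theta_0)}\right]
=\prod_b\Pr\big(N_bN_b^\dagger>\Delta_b\Pi\Delta_b^\dagger\big)\le1, \tag{6}
$$

*where $A>B$ means that $A-B$ is positive definite.*

*The exponent is sharp. If $\nu$ in Eq. (3) is replaced by $a>\nu$, the expectation exceeds one for every nonzero signal difference scaled to a small enough amplitude. If $a\ge\nu+1$, which includes the Student-$t$ value $a=M$, it is infinite for every nonzero signal difference.*

For $p=1$, Eq. (6) follows from Newton's shell theorem in $2M$ real dimensions. For the real counterpart of the determinant in Eq. (3), a mean-value inequality under rank-one shifts is known in shrinkage estimation [15]. Equation (6) is an identity, and it holds for shifts of any rank.

We now apply a standard argument [16]. Let $\pi$ be any proper prior and $\mathcal Z=\int\mathcal L\,d\pi$ the evidence. Integrating Eq. (6) over $\theta$ and using Markov's inequality gives

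$$
\Pr\big[\mathcal Z\ge\mathcal L(\theta_0)/\epsilon\big]\le\epsilon . \tag{7}
$$

Hence the region where the posterior-to-prior ratio exceeds $\epsilon$ contains the true parameters with probability at least $1-\epsilon$. Taking $s(\theta_0)=0$ shows that noise alone produces a signal-versus-noise Bayes factor above $1/\epsilon$ with probability at most $\epsilon$.

These bounds are conservative, but they involve no expansion in the SNR or in $1/M$. They also hold for non-Gaussian noise with independent blocks whose densities depend only on $N_bN_b^\dagger$.

## III. Parameter Estimation with Unknown Correlated Noise

### A. Setup

A compact binary accumulates its SNR over many frequency bins, each contributing little. We formalize this as the *many-block limit*: a sequence of analyses with fixed $M$, $p$ and prior $\pi$, such that for all $\theta$ and $\theta'$

$$
(s(\theta)|s(\theta'))\ \text{has a finite limit},\qquad
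\max_b\big\|\Sigma_b^{-1/2}s_b(\theta)\big\|\to0 . \tag{8}
$$

Throughout, $\|\cdot\|$ is the Frobenius norm. The SNR stays finite in this limit, so the posterior may be multimodal or dominated by the prior.

We call two analyses *equivalent* if, for each $\theta_0$, the posterior probabilities of any finite list of parameter regions have the same limiting joint distribution over noise realizations.

### B. Network SNR with unknown noise

The effect of not knowing the noise reduces to a single number (see Appendix B for a proof).

**Result 2.** *(a) For twice differentiable waveforms and any number of blocks, the gradient of $\ln\mathcal L$ at $\theta_0$ has zero mean, and*

$$
\mathbb E[\partial_i\ln\mathcal L\;\partial_j\ln\mathcal L]=-\mathbb E[\partial_i\partial_j\ln\mathcal L]=\kappa\,\Gamma_{ij}. \tag{9}
$$

*(b) In the many-block limit, for any waveform model and prior, the analysis with Eq. (3) is equivalent to the known-noise analysis of a network with spectral matrices $S_b/\kappa$.*

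The effective SNR is therefore

$$
\rho_{\rm eff}=\rho\,\sqrt{1-p/M}, \tag{10}
$$

whatever the strength and phase of the correlations.

Part (b) also gives calibration. Draw $\theta_0$ from the prior, and consider a parameter with a continuous prior distribution. In a known-noise analysis, the posterior quantile of its true value is exactly uniform. It is therefore uniform in the limit for Eq. (3), and the probability–probability plot is diagonal for every choice of spectral matrices.

### C. Comparison and optimality

We compare likelihoods through the score covariance $j\Gamma$ and the mean curvature $h\Gamma$, as is usual for mismodelled noise [17]. In the linear-signal approximation with many blocks, the reported covariance is $\Gamma^{-1}/h$, while the best fit scatters with covariance $(j/h^2)\Gamma^{-1}$. The table gives the outcome for off-source blocks. Its first row requires $K\ge p+2$ and is derived in Appendix B.

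| Likelihood | Actual over reported variance, $j/h$ | Information retained, $h^2/j$ | Coverage of a 90% interval for $p=3$, $K=15$ |
|---|---|---|---|
| Eq. (2) with $\hat S$ in place of $S$ | $\dfrac{K^2}{(K-p)^2-1}$ | $\dfrac{(K-p)^2-1}{K(K-p)}<\kappa$ | 81% |
| Student-$t$, exponent $-M$ | $1/\kappa$ | $\kappa$ | 86% |
| Eq. (3) | $1$ | $\kappa$ | 90% |

The Student-$t$ likelihood has $h=1$. It reports the errors of an analyst who knows the noise, although its estimates scatter more widely.

One may ask whether another treatment of the noise could retain more than the fraction $\kappa$. Without further assumptions on the spectra, none can (see Appendix C for a proof).

**Result 3.** *Fix $\eta>0$ and reference matrices $\bar S_b$, with Fisher matrix $\bar\Gamma$. There is an ensemble of spectral matrices, independent between blocks and with $\mathbb E[S_b^{-1}]=\bar S_b^{-1}$, and a constant $\kappa'\le\kappa+\eta$, such that:*

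*(a) The exact likelihood, marginalized over this ensemble, has Fisher matrix $\kappa'\bar\Gamma$.*

*(b) In the many-block limit, the analysis with this exact likelihood is equivalent to the known-noise analysis with matrices $\bar S_b/\kappa'$. The signal inner products computed with the realized $S_b$ converge in probability to those computed with $\bar S_b$.*

For noise drawn from this ensemble, an analyst who is given the $S_b$ has the full SNR. An analyst who is given only the ensemble can do no better on average than use the exact posterior, which retains at most the fraction $\kappa+\eta$ of the squared SNR. Equation (3) retains $\kappa$ for all spectral matrices, so it is optimal in the worst case.

For example, consider deciding between two equally probable waveforms whose difference has limiting SNR $\rho_\Delta$. The smallest worst-case limiting error probability is exactly $\Phi(-\sqrt\kappa\,\rho_\Delta/2)$, with $\Phi$ the standard normal distribution function. Choosing the waveform with the larger $\mathcal L$ attains it.

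The ensemble in Result 3 varies erratically from block to block. When the spectrum is continuous, the blocks can be enlarged and the loss disappears (see Appendix D for a proof).

**Result 4.** *Let $S(f)$ be continuous and positive definite on a fixed compact band, and let the waveforms $\tilde s(f;\theta)$ be uniformly bounded. Tile the band with on-source blocks, and let*

$$
\Delta f\to0,\qquad M\Delta f\to0,\qquad M/\ln(1/\Delta f)\to\infty . \tag{11}
$$

*Compare the posterior from Eq. (3) with the posterior obtained from the same data using the true $S(f)$. Their total variation distance tends to zero in probability.*

The posterior of Ref. [4] is thus recovered without a noise model or separate off-source segments. Adaptation to an unknown spectrum is classical for point estimates in time-series regression [18]. Result 4 concerns the whole posterior at finite SNR.

### D. Effects of noise estimation on the signal space

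We return to the question left open in Ref. [4]. Its ET model has $p=3$ and

$$
S(f)=S^{\rm ET}(f)\big[(1-\alpha(f))\,I+\alpha(f)\,\mathbf 1\mathbf 1^T\big], \tag{12}
$$

with $\mathbf 1=(1,1,1)^T$. This matrix is positive definite for $-1/2<\alpha<1$. In the long-wavelength approximation, signals lie in the plane orthogonal to $\mathbf 1$ [19], where $S$ acts as the scalar $(1-\alpha)S^{\rm ET}$.

Suppose that the analyst knows nothing of Eq. (12) and uses Eq. (3). By Result 2, the analysis is equivalent to that of an uncorrelated triangle with the known PSD

$$
S_{\rm eff}(f)=\frac{1-\alpha(f)}{1-3/M}\;S^{\rm ET}(f). \tag{13}
$$

The null-stream power, which is proportional to $1+2\alpha$, does not appear. A detector with a larger known PSD can be reproduced by adding independent Gaussian noise to a quieter one. Raising $\alpha$ at any frequency therefore cannot increase the optimal expected error of the equivalent analysis, for any parameter, prior or loss function. Positive correlations help and negative ones hurt, even when the noise is estimated.

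The correlated triangle with estimated noise is more sensitive than an uncorrelated triangle with perfectly known noise exactly where $\alpha>3/M$. Environmental correlations are, however, expected to be mostly negative [3]. For $\alpha=-0.3$ and $M=32$, the squared SNR in the correlated band is multiplied by $0.77$ because of the correlation, and by a further $0.91$ because of the estimation.

Structural knowledge lowers the cost. If the null stream is known to be uncorrelated with the signal channels, it can be dropped, giving $\kappa=1-2/M$. If the form of Eq. (12) is known, the two signal channels are independent and identically distributed. They then form a one-channel block of $2M$ samples, giving $\kappa=1-1/(2M)$.

## IV. Conclusions

Correlated noise can be included in PE without knowing the spectral matrix. The likelihood in Eq. (3) gives valid confidence regions and false-alarm bounds for any amount of data with $M>p$. In the many-block limit it gives calibrated posteriors and retains the fraction $1-p/M$ of the squared SNR, the largest fraction that can be guaranteed. For continuous spectra it recovers the known-noise posterior.

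Results 1, 2(a) and 3(a) are exact within the model of Eq. (1). The other statements are limits, for which we have not derived convergence rates. The model neglects spectral leakage and isolated glitches, and any overlapping signals must be included in $s(\theta)$. Testing Eq. (3) against these effects in simulated ET data is the natural next step.

## References

[1] M. Punturo *et al.*, Class. Quantum Grav. **27**, 194002 (2010).

[2] K. Janssens *et al.*, Phys. Rev. D **106**, 042008 (2022).

[3] J. Harms, arXiv:2608.22401.

[4] F. Cireddu, M. Wils, I. C. F. Wong, P. T. H. Pang, T. G. F. Li and W. Del Pozzo, arXiv:2312.14614.

[5] I. C. F. Wong *et al.*, Phys. Rev. D **111**, 044046 (2025).

[6] K. Janssens *et al.*, arXiv:2205.00416.

[7] J. Liu *et al.*, arXiv:2409.13224; Y. Liu *et al.*, arXiv:2607.26619.

[8] T. B. Littenberg and N. J. Cornish, Phys. Rev. D **91**, 084034 (2015).

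[9] C. Röver, R. Meyer and N. Christensen, arXiv:0804.3853.

[10] C. Talbot and E. Thrane, arXiv:2006.05292.

[11] G. E. P. Box and N. R. Draper, Biometrika **52**, 355 (1965).

[12] M. S. Bartlett, Proc. Cambridge Philos. Soc. **32**, 560 (1936); J. Neyman and E. L. Scott, Econometrica **16**, 1 (1948).

[13] D. R. Cox and N. Reid, J. R. Stat. Soc. B **49**, 1 (1987).

[14] W. J. Percival, O. Friedrich, E. Sellentin and A. Heavens, Mon. Not. R. Astron. Soc. **510**, 3207 (2022).

[15] T. Matsuda and W. E. Strawderman, arXiv:2005.12479; see also T. Matsuda and F. Komaki, Biometrika **102**, 843 (2015).

[16] H. Robbins, Ann. Math. Stat. **41**, 1397 (1970); V. Vovk and R. Wang, Ann. Stat. **49**, 1736 (2021).

[17] O. Burke *et al.*, arXiv:2502.17426.

[18] E. J. Hannan, J. Appl. Probab. **8**, 767 (1971).

[19] I. C. F. Wong and T. G. F. Li, Phys. Rev. D **105**, 084002 (2022).

[20] N. R. Goodman, Ann. Math. Stat. **34**, 152 (1963); A. T. James, Ann. Math. Stat. **35**, 475 (1964).

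[21] D. Maiwald and D. Kraus, IEE Proc. Radar Sonar Navig. **147**, 162 (2000).

[22] B. Rubin, Adv. Math. **205**, 549 (2006).

[23] A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998).

[24] I. S. Reed, J. D. Mallett and L. E. Brennan, IEEE Trans. Aerosp. Electron. Syst. **10**, 853 (1974).

## Appendix A: Expectation of the likelihood ratio

We use the following standard facts [20, 21]. Let $m\ge p$, and let $Q$ be uniformly distributed over the $p\times m$ matrices with $QQ^\dagger=I$. For any $\varphi\ge0$,

$$
\int_{\mathbb C^{p\times m}}\varphi(X)\,dX=c_m\int_{T>0}(\det T)^{m-p}\;\mathbb E_Q\,\varphi(T^{1/2}Q)\,dT , \tag{A1}
$$

where $c_m$ is a constant and $dT$ is Lebesgue measure on Hermitian matrices.

Let $Z$ be a $p\times M$ matrix of independent standard circular Gaussians, and let $W=ZZ^\dagger$. Then $W^{-1/2}Z$ is uniform and independent of $W$. For a unit vector $v$, the variable $1/(v^\dagger W^{-1}v)$ has the gamma distribution of shape $\nu+1$. Moreover,

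$$
\mathbb E\,W^{-1}=\frac I\nu,\qquad \mathbb E\,W^{-2}=\frac{M\,I}{\nu(\nu^2-1)}, \tag{A2}
$$

where the second formula needs $\nu\ge2$. In particular, $w=\mathrm{tr}\,W^{-1}$ has a finite mean.

**The identity.** By independence, it suffices to treat one block. Apply Eq. (A1) with $m=M$ and with $m=p$. Since $UQ$ is distributed as $Q$ for any $p\times p$ unitary $U$,

$$
\int_{\mathbb C^{p\times M}}\frac{\varphi(X)\,dX}{\det(XX^\dagger)^{\nu}}
=c_M\int_{T>0}\mathbb E_Q\,\varphi(T^{1/2}Q)\,dT
=\frac{c_M}{c_p}\,\mathbb E_Q\int_{\mathbb C^{p\times p}}\varphi(YQ)\,dY . \tag{A3}
$$

Representations of this kind are familiar in integral geometry [22].

Write the noise density as $g(NN^\dagger)$, and set $F(T)=g(T)(\det T)^\nu$. With $X=N-\Delta$, the expected ratio is

$$
\mathcal E=\int\frac{F\big((X+\Delta)(X+\Delta)^\dagger\big)}{\det(XX^\dagger)^\nu}\,dX
=\frac{c_M}{c_p}\,\mathbb E_Q\int F\big((YQ+\Delta)(YQ+\Delta)^\dagger\big)\,dY .
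$$

The matrix $\Pi=I-Q^\dagger Q$ is a uniform projector of rank $\nu$, and

$$
(YQ+\Delta)(YQ+\Delta)^\dagger=(Y+\Delta Q^\dagger)(Y+\Delta Q^\dagger)^\dagger+\Delta\Pi\Delta^\dagger .
$$

At fixed $Q$, we shift $Y$ to absorb $\Delta Q^\dagger$ and use Eq. (A1) with $m=p$. This gives

$$
\mathcal E=c_M\,\mathbb E_\Pi\int_{T>0}F(T+\Delta\Pi\Delta^\dagger)\,dT
=\mathbb E_\Pi\int_{T>\Delta\Pi\Delta^\dagger}c_MF(T)\,dT .
$$

By Eq. (A1), $c_MF$ is the probability density of $NN^\dagger$. This proves Eq. (6).

**Exponents $a>\nu$.** The likelihood ratio is unchanged by whitening, so we take $\Sigma=I$. Let $\Lambda_t$ be the ratio for one block, with exponent $\nu$ and signal difference $t\Delta\neq0$. By Eq. (6),

$$
0\le1-\mathbb E\Lambda_t\le\Pr\big(w\ge t^{-2}\|\Delta\|^{-2}\big)=o(t^2),
$$

because $w$ is integrable. Put $r=a/\nu>1$. The function $x^r-1-r(x-1)$ is nonnegative for $x\ge0$, so Fatou's lemma gives

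$$
\liminf_{t\to0}\frac{\mathbb E\Lambda_t^r-1}{t^2}\ge\frac{r(r-1)}2\,\mathbb E\big[(\partial_t\Lambda_t|_{t=0})^2\big].
$$

The last expectation equals $2\kappa\|\Delta\|^2>0$ by Eq. (B3) below. Hence $\mathbb E\Lambda_t^r>1$ for small $t\ne0$.

**Exponents $a\ge\nu+1$.** Order the channels so that the first row of $\Delta$ is nonzero. Let $x$ be the first row of $X$, and $X'$ the remaining rows. Then

$$
\det XX^\dagger=\|x_\perp\|^2\det X'X'^\dagger ,
$$

where $x_\perp\in\mathbb C^{\nu+1}$ is the component of $x$ orthogonal to the rows of $X'$. For almost every $X'$, the matrix $N=X+\Delta$ has full rank at $x=0$. Near that point, the integrand of the expectation is $\|x_\perp\|^{-2a}$ times a continuous positive function. Its integral over $x$ diverges when $2a\ge2(\nu+1)$. ∎

## Appendix B: Information and limiting posterior

The argument follows Le Cam's method of limit experiments [23].

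**Expansion of one block.** Set $Z=\Sigma^{-1/2}N$, $\delta=\Sigma^{-1/2}\Delta$, $W=ZZ^\dagger$ and $Q=W^{-1/2}Z$. Define

$$
A=W^{-1/2}\delta Q^\dagger,\qquad B=W^{-1/2}\delta\delta^\dagger W^{-1/2},\qquad \xi=\sqrt w\,\|\delta\| ,
$$

so that $\|A\|\le\xi$ and $\|B\|\le\mathrm{tr}B\le\xi^2$. For $\xi\le1/4$, the log-likelihood ratio of the block is

$$
\ell=-\nu\ln\det(I-A-A^\dagger+B)=u-q+O(\nu\xi^3), \tag{B1}
$$

where

$$
u=2\nu\,\mathrm{Re}\,\mathrm{tr}(\delta^\dagger W^{-1}Z),\qquad
q=\nu\big(\mathrm{tr}B-\mathrm{tr}AA^\dagger-\mathrm{Re}\,\mathrm{tr}A^2\big). \tag{B2}
$$

These terms always satisfy $|u|\le2\nu\xi$ and $|q|\le3\nu\xi^2$.

The distribution of $\nu W^{-1}Z$ is invariant under left and right unitary multiplication, so its entries are uncorrelated and circular. Its mean squared norm is $\nu^2\mathbb Ew=\nu p$, so each of its $pM$ entries has variance $\kappa$.

Next, $\mathbb E\,Q^\dagger Q=(p/M)I$ and Eq. (A2) give $\nu\,\mathbb E\,\mathrm{tr}B=\|\delta\|^2$ and $\nu\,\mathbb E\,\mathrm{tr}AA^\dagger=(p/M)\|\delta\|^2$. Invariance under $Q\to e^{i\phi}Q$ gives $\mathbb E\,\mathrm{tr}A^2=0$. Therefore

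$$
\mathbb Eu=0,\qquad\mathbb Eu^2=2\kappa\|\delta\|^2,\qquad\mathbb Eq=\kappa\|\delta\|^2 . \tag{B3}
$$

Since $2\sum_b\|\delta_b\|^2=(\Delta|\Delta)$, polarization gives Eq. (9). Second derivatives of the waveform enter only through $u$, which has zero mean. This proves Result 2(a).

**Sum over blocks.** In the many-block limit, the weights $\|\delta_b\|^2$ have a bounded sum and a vanishing maximum. The $w_b$ are independent copies of an integrable variable. Hence, for every $\epsilon>0$,

$$
\sum_b\mathbb E\big[\xi_b^2;\ \xi_b>\epsilon\big]\to0 .
$$

This has two consequences. First, it is Lindeberg's condition for $\sum_bu_b$. Second, it gives $\max_b\xi_b\to0$ in probability. Since $\sum_b\xi_b^2$ has a bounded mean, the summed remainders in Eq. (B1) then vanish in probability.

We also have $\sum_b(q_b-\mathbb Eq_b)\to0$ in probability. Indeed, the contribution from $w_b\le C$ has vanishing variance, and the contribution from $w_b>C$ has an absolute mean that is uniformly small for large $C$.

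Let $\Lambda(\theta)=\mathcal L(\theta)/\mathcal L(\theta_0)$. Because $u$ is linear in $\delta$, these statements hold jointly for finitely many values of $\theta$. The finite-dimensional distributions of $\ln\Lambda$ thus converge to Gaussians with

$$
\text{mean}\ \ -\frac\kappa2\lim\,(\Delta(\theta)|\Delta(\theta)),\qquad
\text{covariance}\ \ \kappa\lim\,(\Delta(\theta)|\Delta(\theta')). \tag{B4}
$$

The known-noise analysis with matrices $S_b/\kappa$ has the same limit.

**From likelihood ratios to posteriors.** This step uses only Eq. (B4) and $\mathbb E\Lambda\le1$, which hold for both analyses. The limit $\Lambda_\infty(\theta)$ is lognormal with mean one. For $C>0$,

$$
\limsup\,\mathbb E\int\big[\Lambda-\min(\Lambda,C)\big]\,d\pi\le1-\int\mathbb E\min(\Lambda_\infty,C)\,d\pi ,
$$

and the right side tends to zero as $C\to\infty$.

For a region $V$, replace $\int_V\min(\Lambda,C)\,d\pi$ by the average of its integrand over $m$ independent prior draws. The mean absolute error is at most $C/\sqrt m$. For fixed $C$ and $m$, these averages converge in distribution, jointly for finitely many regions, by Eq. (B4). Letting $m\to\infty$ and then $C\to\infty$ shows that the integrals $\int_V\Lambda\,d\pi$ have a joint limiting distribution determined by Eq. (B4).

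Finally, the normalization stays away from zero. If $\int\Lambda\,d\pi<\epsilon/2$, then $\Lambda<\epsilon$ on more than half of the prior mass. Thus

$$
\limsup\,\Pr\Big(\int\Lambda\,d\pi<\frac\epsilon2\Big)\le2\int\Pr(\Lambda_\infty\le\epsilon)\,d\pi ,
$$

which vanishes as $\epsilon\to0$. Taking ratios proves Result 2(b). ∎

**The plug-in likelihood.** Let $W_K$ be the whitened cross-power matrix of the $K$ off-source samples in one bin, and $z$ the whitened on-source noise. Using $\hat S$ in Eq. (2) gives

$$
\ell=2K\,\mathrm{Re}\,\delta^\dagger W_K^{-1}z-K\,\delta^\dagger W_K^{-1}\delta .
$$

Equation (A2), with $K$ in place of $M$, yields

$$
h=\frac K{K-p},\qquad j=\frac{K^3}{(K-p)[(K-p)^2-1]} .
$$

These give the first row of the table. The ratio $h^2/j$ is the many-bin counterpart of the loss found for a single adaptive filter in Ref. [24].

## Appendix C: Upper limit for the retained information

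**Reduction.** Whiten each block with its reference matrix. Let $P$ be the inverse covariance of the columns of the whitened noise $Z$. We draw $P$ independently in each block, from a unitarily invariant distribution supported on a compact set of positive definite matrices. The marginal noise density is

$$
\mu(Z)\propto\mathbb E_P\big[(\det P)^Me^{-\mathrm{tr}(PZZ^\dagger)}\big].
$$

The linear term of $\ln[\mu(Z-\delta)/\mu(Z)]$ is $2\,\mathrm{Re}\,\mathrm{tr}(\delta^\dagger\hat PZ)$, where $\hat P=\mathbb E[P|Z]$. Define

$$
\kappa'=\frac{\mathbb E\|\hat PZ\|^2}{M\;\mathbb E\,\mathrm{tr}P}. \tag{C1}
$$

This ratio is unchanged when $P$ is multiplied by a constant, so we may normalize the ensemble to $\mathbb EP=I$. By unitary invariance, the linear term then has variance $2\kappa'\|\delta\|^2$. The Fisher matrix is therefore $\kappa'\bar\Gamma$.

By compactness, $\mu$ has Gaussian tails, and the first three derivatives of $\ln\mu$ are bounded by polynomials in $\|Z\|$. The information identity then gives the quadratic term the mean $-\kappa'\|\delta\|^2$, and the cubic remainder has absolute mean $O(\|\delta\|^3)$. The central limit theorem and the law of large numbers give Eq. (B4) with $\kappa'$ in place of $\kappa$. The likelihood ratio has mean one, so the passage to posteriors in Appendix B applies.

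The realized signal inner products are sums of independent terms, and their means are the reference inner products. Their variances vanish by Eq. (8), since $P$ is bounded. It remains to construct an ensemble with $\kappa'\le\kappa+\eta$.

**The ensemble.** Before normalization, take

$$
P=\tau\,vv^\dagger+\epsilon I .
$$

Here $v$ is a uniform unit vector, and $\tau$ is independent of it, with density $c\,\tau^{-2}$ on $[1,\Omega]$. This describes strongly correlated noise with one quiet combination of channels, whose direction and level are unknown. We let $\epsilon\to0$ and then $\Omega\to\infty$. In the first limit, $\mathbb E\,\mathrm{tr}P\to c\ln\Omega$.

Let $\lambda_1\le\dots\le\lambda_p$ be the eigenvalues of $ZZ^\dagger$, and let $t_i=|v_i|^2$ in its eigenbasis. The uniform measure on $v$ corresponds to uniform phases and the uniform measure on the simplex $\sum_it_i=1$. Given $Z$, the phases remain uniform, and $(\tau,t)$ has density proportional to

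$$
\tau^{-2}(\tau+\epsilon)^Me^{-\tau\lambda_1}\prod_{i\ge2}e^{-\tau t_i(\lambda_i-\lambda_1)}. \tag{C2}
$$

Thus $\hat P$ is diagonal in this basis, with entries $\hat P_i=\epsilon+\mathbb E[\tau t_i|Z]$, and

$$
\|\hat PZ\|^2=\sum_i\hat P_i^2\lambda_i .
$$

**The limit $\epsilon\to0$.** Write $Z=P^{-1/2}Z_0$, with $Z_0$ standard. Almost surely,

$$
(ZZ^\dagger)^{-1}=P^{1/2}(Z_0Z_0^\dagger)^{-1}P^{1/2}\to\frac\tau\gamma\,vv^\dagger ,
$$

where $\gamma$ is a gamma variable of shape $\nu+1$, independent of $\tau$. Hence $\lambda_1\to\lambda=\gamma/\tau$. For $i\ge2$ we have $\lambda_i\to\infty$, while $\epsilon\lambda_i\le\|Z_0\|^2$.

In Eq. (C2), substitute $y_i=t_i(\lambda_i-\lambda_1)$ for $i\ge2$. The range of the $y_i$ expands to the positive orthant, and dominated convergence applies because $1\le\tau\le\Omega$. For $i\ge2$ this gives $\mathbb E[\tau t_i|Z]=O(1/\lambda_i)$, so that $\hat P_i^2\lambda_i\to0$. Each integral over $y_i$ contributes a factor $1/\tau$, so the conditional density of $\tau$ becomes proportional to $\tau^{\nu-1}e^{-\tau\lambda}$. Therefore

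$$
\hat P_1\to\frac{G_{\nu+1}(\lambda)}{\lambda\,G_\nu(\lambda)},\qquad
G_k(\lambda)=\int_\lambda^{\Omega\lambda}x^{k-1}e^{-x}\,dx .
$$

For $\epsilon\le1$, Jensen's inequality gives $\mathbb E\|\hat PZ\|^4\le(\Omega+1)^2\,\mathbb E\|Z_0\|^4$. We may thus take the limit inside the expectation in Eq. (C1). The density of $\lambda=\gamma/\tau$ is $c\,G_\nu(\lambda)/\nu!$, so

$$
\lim_{\epsilon\to0}M\kappa'=\frac1{\nu!\,\ln\Omega}\int_0^\infty\frac{G_{\nu+1}(\lambda)^2}{G_\nu(\lambda)}\,\frac{d\lambda}\lambda . \tag{C3}
$$

**The limit $\Omega\to\infty$.** By the Cauchy–Schwarz inequality,

$$
G_{\nu+1}^2/G_\nu\le G_{\nu+2}\le(\nu+1)! .
$$

For $\lambda>1$, the function $G_{\nu+2}$ decays exponentially, uniformly in $\Omega$. For $\lambda<1/\Omega$, it is at most $(\Omega\lambda)^{\nu+2}$. These two ranges contribute $O(1)$ to the integral.

In the remaining range, put $\lambda=\Omega^{-x}$ with $0<x<1$. Then $G_k\to(k-1)!$ at each $x$. By dominated convergence, Eq. (C3) tends to $\nu!/(\nu-1)!=\nu$. Hence $\kappa'\to\nu/M=\kappa$, which proves Result 3. ∎

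## Appendix D: Continuous spectral matrices

Whiten each block with the covariance of its first bin. Let $z_k$ and $\delta_k$ be the whitened noise and signal difference in bin $k$, and let $C_k$ be the covariance of $z_k$. Uniform continuity gives $\max_k\|C_k-I\|\to0$. Boundedness of the waveforms gives $\|\delta_k\|^2=O(\Delta f)$ and $\sum_k\|\delta_k\|^2=O(1)$. All bounds in this appendix are uniform in $\theta$.

The entries of $W_b$ are sums of $M$ independent subexponential variables. There are $O(1/\Delta f)$ blocks, and $M/\ln(1/\Delta f)\to\infty$. By Bernstein's inequality and a union bound, there is a sequence $\eta\to0$ for which the event

$$
E=\big\{\|W_b/M-I\|\le\eta\ \text{ for all }b\big\}
$$

has probability tending to one. We choose $\eta$ larger than both $1/M$ and $\max_k\|C_k-I\|$.

Let $\ell$ now denote the total log-likelihood ratio of Eq. (3). The known-noise one is

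$$
\ell_S=\sum_k\big(2\,\mathrm{Re}\,\delta_k^\dagger C_k^{-1}z_k-\delta_k^\dagger C_k^{-1}\delta_k\big).
$$

Equation (B1) is purely algebraic, so it still applies. On $E$ we have $w_b=O(1/M)$, and its remainders sum to $O(M^{-1/2})$.

**Quadratic terms.** On $E$,

$$
\sum_b\nu\,\mathrm{tr}B_b=\sum_k\delta_k^\dagger C_k^{-1}\delta_k+O(\eta).
$$

The rest of $q_b$ is bounded by $2\nu\|A_b\|^2=O(1/M)\,\|\delta_bZ_b^\dagger\|^2$. Since $\mathbb E\|\delta_bZ_b^\dagger\|^2=\sum_{k\in b}\|\delta_k\|^2\,\mathrm{tr}\,C_k$, these terms sum to $O(1/M)$ in mean.

**Linear terms.** The difference between the linear terms of $\ell$ and $\ell_S$ is

$$
\sum_b\sum_{k\in b}2\,\mathrm{Re}\,\delta_k^\dagger\big(\nu W_b^{-1}-C_k^{-1}\big)z_k .
$$

Reversing the sign of any one $z_k$ preserves the noise distribution, every $W_b$, and the event $E$. The summands are therefore orthogonal on $E$, and the mean square of their sum on $E$ is $O(\eta^2)$. Hence $\ell-\ell_S\to0$ in probability for each $\theta$.

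**Posteriors.** On $E$ we have $|q_b|=O(\|\delta_b\|^2)$, so $\ell\le\sum_bu_b+O(1)$. Averaging over the signs of the $z_k$ and using $\cosh x\le e^{x^2/2}$ gives, for a constant $c$,

$$
\mathbb E\big[e^{2\ell};E\big]\le c\;\mathbb E\exp\Big(c\sum_k\|\delta_k\|^2\|z_k\|^2\Big)=O(1).
$$

The last step holds because the $z_k$ are independent Gaussians, and the weights have a bounded sum and a vanishing maximum. Similarly, $\mathbb E\,e^{2\ell_S}=e^{(\Delta|\Delta)}=O(1)$.

These second-moment bounds turn convergence in probability into convergence in mean on $E$. Dominated convergence in $\theta$ then gives

$$
\mathbb E\Big[\int\big|e^\ell-e^{\ell_S}\big|\,d\pi;\ E\Big]\to0 .
$$

The total variation distance between the two posteriors is at most

$$
\frac{\int|e^\ell-e^{\ell_S}|\,d\pi}{\int e^{\ell_S}\,d\pi}.
$$

By Jensen's inequality, the logarithm of the denominator is at least $\int\ell_S\,d\pi$, which has a bounded absolute mean. The denominator is thus bounded away from zero in probability, and Result 4 follows. ∎
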